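# Lifting one-parameter semigroups from the Calkin algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kochanek showed that certain normal semigroups in the Calkin algebra lift at dyadic times, under assumptions on continuity and on the geometry of the spectrum. We remove all of these assumptions and then solve the problem at all real times, allowing unbounded generators. A semigroup of normal elements, or of invertible elements, lifts to a $C_0$-semigroup if and only if it has a measurable family of representatives. In the normal case the lift can be chosen normal if and only if the Fredholm indices of one essential resolvent vanish. Three examples show that the results are sharp.

## 1. Introduction

Let $H$ be a separable infinite-dimensional Hilbert space and let $\pi:B(H)\to\mathcal Q$ be the quotient map onto the Calkin algebra. We write $S\equiv T$ if $S=T+K$ with $K$ compact. A *semigroup in $\mathcal Q$* is a map $q:(0,\infty)\to\mathcal Q$ with $q(s+t)=q(s)q(t)$. A *lift* of $q$ is any family $Q(t)\in B(H)$ with $\pi Q(t)=q(t)$. A family of operators is *diagonal* if it has an orthonormal basis of common eigenvectors.

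### Previous results

For one operator, the Brown–Douglas–Fillmore (BDF) theorem [BDF] says that a normal $a\in\mathcal Q$ has a normal lift if and only if $\operatorname{ind}(a-\mu)=0$ for all $\mu\notin\sigma(a)$.

For semigroups, the best lifting theorem known to me is Kochanek's [K1]. He assumes that every $q(t)$ has a normal lift, and also the following.

* **(K1)** For some faithful representation $\gamma$ of $\mathcal Q$, $\gamma(q(t))$ is a $C_0$-semigroup, with generator $A$.
* **(K2)** The sets $\Omega_n=\overline{\exp(2^{-n}\sigma(A))}$ satisfy an antipodal separation condition, and either an "empty direction" or a "cross retract" condition.

He concludes that $q$, restricted to the dyadic rationals, lifts to a semigroup. (Some further special spectra are treated directly.) The lift extends to a $C_0$-semigroup if, in addition,

* **(K3)** $\varprojlim\Omega_n$ is perfect and $\gamma$ is one of Calkin's representations.

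The extension is not shown to lift $q$ at non-dyadic times. In the sequel [K2, Theorems B and C], he proves that (K1) implies norm continuity, for normal semigroups in Calkin's representations and under further spectral hypotheses.

### New results

First, none of (K1)–(K3) is needed.

**Theorem 1.** Let $\Lambda\ne0$ be a subgroup of $\mathbb Q$, and let $\Lambda_+=\Lambda\cap(0,\infty)$. Let $q:\Lambda_+\to\mathcal Q$ satisfy the semigroup law, and suppose each $q(t)$ has a normal lift. Then there is a diagonal $C_0$-semigroup $T$ with $\pi T(t)=q(t)$ for all $t\in\Lambda_+$.

Second, (K1) alone gives a lift at all real times, because it forces the generator to be bounded.

**Theorem 2.** Let $q$ be any semigroup in $\mathcal Q$, and let $\gamma$ be any nonzero representation of $\mathcal Q$. If $\gamma(q(t))\to1$ in the weak operator topology as $t\to0$, then $q(t)=\pi(e^{tA})$ for all $t>0$, for some bounded $A$. If each $q(t)$ has a normal lift, $A$ can be chosen normal.

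The example without norm continuity announced in [K2] comes from dyadic semigroups, whose continuous extensions are not required to lie in $\gamma(\mathcal Q)$. That setting falls under Theorem 1.

To admit unbounded generators at real times, (K1) must therefore be weakened. Call an operator function *measurable* if its matrix coefficients are Lebesgue measurable. Call $q$ *measurable* if it has a measurable lift; this lift need not be a semigroup. The condition is clearly necessary for a $C_0$-lift.

If $q$ is measurable and normal, we shall see that $\|q(t)\|=\|q(1)\|^t$. For real $\lambda>\log\|q(1)\|$, define the *essential resolvent*
$$\rho(\lambda)=\pi\Big(\int_0^\infty e^{-\lambda t}Q(t)\,dt\Big),$$
where $Q$ is any measurable lift with $\int e^{-\lambda t}\|Q(t)\|\,dt<\infty$. Section 2 shows that such lifts exist and all give the same element. Our main result is the following.

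**Theorem 3.** Let $q$ be a measurable semigroup in $\mathcal Q$.

1. If the $q(t)$ are invertible, then $q$ lifts to a $C_0$-group. If they are unitary, $q$ lifts to a strongly continuous unitary group.
2. If the $q(t)$ are normal, then $q$ lifts to a $C_0$-semigroup.
3. If the $q(t)$ are normal and $\lambda>\log\|q(1)\|$, the following are equivalent:
   * (a) $q$ lifts to a normal $C_0$-semigroup;
   * (b) $q$ lifts to a diagonal $C_0$-semigroup;
   * (c) $\operatorname{ind}(\rho(\lambda)-\mu)=0$ for all $\mu\notin\sigma(\rho(\lambda))$.

All these lifts are valid at every real $t>0$.

**Corollary 4 (BDF for semigroups).** Let $e^{tA}$ be a $C_0$-semigroup of essentially normal operators. There is a normal $C_0$-semigroup $T$ with $T(t)\equiv e^{tA}$ for all $t$ if and only if $\operatorname{ind}(A-z)=0$ whenever $A-z$ is Fredholm.

**Theorem 5 (sharpness).**

1. There is a measurable $q$ such that every $q(t)$ has a normal lift, but $q$ does not lift to a normal $C_0$-semigroup.
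2. There is a $q$ such that every $q(t)$ has a unitary lift, but $q$ does not lift to any semigroup of normal operators, even on $(\mathbb Q+\sqrt2\,\mathbb Q)_+$.
3. There is a semigroup of isometries in $\mathcal Q$ which has a strongly continuous contractive lift, but does not lift to any semigroup, continuous or not.

So Theorem 1 fails for real times and for groups of rank two. In Theorem 3, "invertible" cannot be weakened to "left invertible", nor "normal" to "quasinormal".

## 2. Tools

We use the bounded perturbation theorem, Duhamel's formula and Trotter's product formula [EN], together with the following results.

**(T1) Weyl–von Neumann–Berg** [Da, Ka]. A bounded normal operator becomes diagonal after an arbitrarily small compact perturbation. The same holds for a possibly unbounded self-adjoint operator, with a self-adjoint perturbation.

**(T2) Brown's universal coefficient theorem** ([Br]; [HR, Ch. 7]). For compact metrizable $\Delta$ there is an exact sequence
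$$0\to\operatorname{Ext}^1_{\mathbb Z}(K^0(\Delta),\mathbb Z)\to\operatorname{Ext}(\Delta)\xrightarrow{\rm ind}\operatorname{Hom}(K^1(\Delta),\mathbb Z)\to0.$$
A unital embedding $C(\Delta)\to\mathcal Q$ has class zero if and only if it lifts to a unital representation, which can then be taken diagonal [BDF]. For compact $\Omega\subset\mathbb C$, the rank identifies $K^0(\Omega)$ with $C(\Omega,\mathbb Z)$, and $K^1(\Omega)$ is generated by the functions $z-\mu$, $\mu\notin\Omega$.

**(T3) Quantitative BDF** (Kachkovskiy–Safarov [KS, Theorem 1.1, Remark 1.3, Corollary 1.4], refining [BD] and [Li]). There is a universal constant $C$ with the following property. Let $A$ be a bounded operator on a separable, possibly finite-dimensional, Hilbert space. Suppose $[A^*,A]$ is compact and every Fredholm operator $A-\mu$ has index zero. Then there is a normal $N\equiv A$ with $\|A-N\|\le C\|[A^*,A]\|^{1/2}$.

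**(T4) Glimm's lemma** [Da, §II.5]. Let $\varphi$ be a state on a separable unital C\*-subalgebra of $B(H)$ which vanishes on the compact operators in that subalgebra. Then $\varphi(S)=\lim_k\langle Se_k,e_k\rangle$ for some orthonormal sequence $(e_k)$.

**(T5) Arveson's distance formula** [Ar]. For a chain $\mathcal N$ of projections, the distance from $X$ to $\{S:N^\perp SN=0\text{ for all }N\in\mathcal N\}$ equals $\sup_N\|N^\perp XN\|$, and it is attained.

**Measurability.** Measurability is preserved by sums, products, adjoints, pointwise strong limits and continuous functional calculus of self-adjoint operators. Integrals are taken in the weak sense. Let $p_n\uparrow1$ be finite-rank projections. Dominated convergence, applied to $\|F(t)(1-p_n)\|$, gives a fact that we use constantly:

> **(I)** If $F$ is measurable and compact-valued, and $\int\|F\|<\infty$, then $\int F$ is compact.

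For example, (I) and Duhamel's formula show that $Y'\equiv Y$ implies $e^{itY'}\equiv e^{itY}$ for self-adjoint $Y,Y'$.

Let $q$ have a measurable lift $Q$. Then $\|q(t)\|=\lim_n\|Q(t)(1-p_n)\|$ is measurable. It is bounded on each $[a,b]\subset(0,\infty)$. Indeed, choose $M$ so that $\{s<b:\|q(s)\|>M\}$ has measure less than $a/2$. Each $t\in[a,b]$ is a sum of two positive numbers outside this set, so $\|q(t)\|\le M^2$.

If $c>0$ is continuous and $\|q(t)\|\le c(t)$, then $Q(t)\max(1,|Q(t)|/c(t))^{-1}$ is a measurable lift of norm at most $c(t)$.

Suppose also that the $q(t)$ are normal. By Fuglede's theorem they generate a commutative C\*-algebra. For each character $\chi$, the function $|\chi(q(t))|$ is multiplicative and locally bounded, so it equals $|\chi(q(1))|^t$. Hence
$$|q(t)|=r^t,\qquad r:=|q(1)|.\tag{2.1}$$
These remarks and (I) show that $\rho(\lambda)$ is well defined.

## 3. Proofs of Theorems 1 and 2

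**Proof of Theorem 1.** Write $\Lambda$ as an increasing union of groups $t_n\mathbb Z$, with $t_n>0$ and $n\ge1$. The algebras $C^*(1,q(t_n))\cong C(\Omega_n)$, where $\Omega_n=\sigma(q(t_n))$, increase. The closure of their union is an algebra $C(\Delta)\subset\mathcal Q$ with $\Delta$ metrizable. By continuity of K-theory,
$$K^0(\Delta)=\varinjlim C(\Omega_n,\mathbb Z)=C(\Delta,\mathbb Z).$$

This group is free. Indeed, $\Delta$ has countably many clopen sets, so the group is the union of the groups $\mathbb Z^{\mathcal P_j}$ for a refining sequence of finite clopen partitions $\mathcal P_j$. Each of these has a free complement in the next.

Thus the index map in (T2) is injective. The index vanishes on each $K^1(\Omega_n)$, because $q(t_n)$ has a normal lift. It therefore vanishes on $K^1(\Delta)$, and the extension is trivial. So there are an orthonormal basis and characters $\chi_k$ with
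$$q(t)=\pi\big(\operatorname{diag}_k\chi_k(q(t))\big),\qquad t\in\Lambda_+.$$

If $\chi_k(q(t_k))\ne0$, choose $\lambda_k$ with $e^{t_k\lambda_k}=\chi_k(q(t_k))$. Otherwise put $\lambda_k=-k$. Since $t_1\in t_k\mathbb N$, we have $|e^{t_1\lambda_k}|\le\max(1,\|q(t_1)\|)$. Hence $T(t)=\operatorname{diag}(e^{t\lambda_k})$ is a $C_0$-semigroup.

Fix $t\in\Lambda_+$. For large $k$ we have $t\in t_k\mathbb N$, so $e^{t\lambda_k}-\chi_k(q(t))$ is either $0$ or $e^{-kt}$. Therefore $\pi T(t)=q(t)$. ∎

**Proof of Theorem 2.** The hypothesis forces $\gamma(1)=1$. Let $Q$ be any lift, let $\varphi$ be a state of $\mathcal Q$, and let $t_n\to0$. By (T4) and passage to a subsequence, there is an orthonormal sequence with
$$|\langle Q(t_n)e_j,e_k\rangle-\delta_{jk}\varphi(q(t_n))|\le2^{-\max(j,k)}\quad\text{whenever }n\le\max(j,k).$$
Let $V$ be an isometry taking an orthonormal basis to $(e_k)$. Then $V^*Q(t_n)V\equiv\varphi(q(t_n))1$ for every $n$. For a unit vector $\zeta$ in the range of the isometry $\gamma(\pi V)$, this gives
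$$\varphi(q(t_n))=\langle\gamma(q(t_n))\zeta,\zeta\rangle\to1.$$
States span $\mathcal Q^*$, so $q(t)\to1$ weakly in the Banach space $\mathcal Q$.

The passage to norm continuity is classical. By uniform boundedness, $q$ is bounded near $0$. It is weakly right continuous, so it takes values in the closed span of $q(\mathbb Q_+)$ and is Bochner measurable by Pettis's theorem. The subspace $\{b:\|q(t)b-b\|\to0\}$ is norm closed, hence weakly closed. It contains the averages $\varepsilon^{-1}\int_0^\varepsilon q(s)\,ds$, which converge weakly to $1$. So $\|q(t)-1\|\to0$, and $q(t)=e^{ta}$ for some $a\in\mathcal Q$.

Any lift $A$ of $a$ proves the first assertion. For small $t$ we have $a=t^{-1}\log q(t)\in C^*(1,q(t))$. So $a$ has a normal lift if $q(t)$ does. ∎

## 4. Invertible semigroups

The first lemma uses Kato's device from adiabatic theory of removing the off-diagonal part of a generator.

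**Lemma 6.** Let $U(t)=e^{tA}$ be a $C_0$-group on a separable Hilbert space $L$. Let $E$ be a bounded idempotent preserving $D(A)$. Suppose $[A,E]$ extends to a bounded operator $D$ with $DE$ compact. Then there is a $C_0$-group $U'$ on $EL$ with $U'(t)E\equiv U(t)E$. It is unitary if $U$ is unitary and $E=E^*$.

*Proof.* The operator $A'=A-[D,E]=EAE+(1-E)A(1-E)$ generates a group commuting with $E$. In the unitary case it is skew-adjoint. Since $EDE=0$, Duhamel's formula gives
$$(U(t)-e^{tA'})E=\int_0^tU(t-s)\,DE\,e^{sA'}\,ds\equiv0.$$
Restrict $e^{tA'}$ to $EL$. ∎

**Lemma 7.** Let $U$ be a $C_0$-group on a separable Hilbert space $L$, and let $Q:\mathbb R\to B(H)$. Suppose $W:H\to L$ and $W':L\to H$ are bounded, with
$$W'W\equiv1,\qquad U(t)W\equiv WQ(t)\quad(t\in\mathbb R).$$
Then there is a $C_0$-group $T$ on $H$ with $T(t)\equiv Q(t)$ for all $t$. If $U$ is unitary and $W'=W^*$, then $T$ can be chosen unitary.

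*Proof.* Put $\alpha_t(X)=U(t)XU(-t)$ and $P_t=\alpha_t(WW')$. Then
$$P_tW\equiv U(t)WW'WQ(-t)\equiv U(t)WQ(-t)\equiv W.$$
Hence $P_tP_0\equiv P_0$, and by conjugation $P_sP_t\equiv P_t$ for all $s,t$.

Choose a real $\phi\in C_c^\infty(\mathbb R)$ of integral one, and put $\bar P=\int\phi(s)P_s\,ds$. The function $t\mapsto\alpha_t(\bar P)$ is norm differentiable. By (I),
$$\bar PW\equiv W,\qquad P_s\bar P\equiv\bar P,\qquad\alpha_t(\bar P)\bar P\equiv\bar P.$$

In particular $\pi\bar P$ is idempotent, so $\sigma(\bar P)$ can accumulate only at $0$ and $1$. Let $E$ be the Riesz idempotent of $\bar P$ for a circle about $1$, of radius less than $1$, that misses the spectrum. Then $E\equiv\bar P$. By the contour formula, $\alpha_t(E)$ has a norm derivative $D$ at $0$.

Differentiating $U(t)E=\alpha_t(E)U(t)$ shows that $E$ preserves the domain of the generator $A$, and that $[A,E]=D$ there. Differentiating $\alpha_t(E)E\equiv E$ shows that $DE$ is compact. So Lemma 6 gives a group $U'$ on $EL$.

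The operator $F=EW:H\to EL$ satisfies $U'(t)F\equiv FQ(t)$. It is Fredholm, since $W'F\equiv1$ and $FW'E\equiv E$.

We can make its index zero while keeping the intertwining relation. Adding a one-dimensional trivial summand to $U'$ lowers the index by one. To raise it by one, let $B$ generate $U'$, and choose $x\in D(B)$ and $y\in D(B^*)$ with $\langle x,y\rangle=1$. Apply Lemma 6 to $E_1=1-\langle\cdot,y\rangle x$, and replace $F$ by $E_1F$.

Once the index is zero, $F\equiv F_0$ with $F_0$ invertible. Put $T=F_0^{-1}U'F_0$. In the unitary case $E=E^*$, we take $x=y$, and $F^*F\equiv1$ allows $F_0$ to be unitary. ∎

We apply this to weighted translations. For $\kappa>0$, put
$$L=L^2(\mathbb R;H),\qquad\xi(s)=\sqrt\kappa\,e^{-\kappa|s|},\qquad(U_\kappa(t)f)(s)=\frac{\xi(s)}{\xi(s+t)}f(s+t).$$
The generator of $U_\kappa$ is $\partial+\kappa B$, where $\partial=d/ds$ is skew-adjoint and $B$ is multiplication by $\operatorname{sgn}s$.

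For a measurable $V:\mathbb R\to B(H)$ with $\xi\|V\|\in L^2$, define $W:H\to L$ by $(Wx)(s)=\xi(s)V(s)x$. Then
$$\big((U_\kappa(t)W-WV(t))x\big)(s)=\xi(s)\big(V(s+t)-V(s)V(t)\big)x.\tag{4.1}$$
An operator $x\mapsto c(\cdot)x$ from $H$ to $L$ is compact whenever $c$ is measurable and compact-valued with $\|c\|\in L^2$. This follows by applying (I) to $\int c^*c$.

**Proof of Theorem 3(1), invertible case.** Extend $q$ to a group on $\mathbb R$. The identity $q(t)=q(t-n)q(1)^n$, for $t\in[n+1,n+2)$ and $n\in\mathbb Z$, shows that the extension is measurable and exponentially bounded. Choose a measurable lift with $\|Q(t)\|\le Me^{\omega|t|}$.

Take $V=Q$ and $\kappa>\omega\ge0$. By (4.1), $U_\kappa(t)W\equiv WQ(t)$. The operator $W'f=\int_0^1\xi(s)^{-1}Q(-s)f(s)\,ds$ satisfies $W'W\equiv1$. Apply Lemma 7. ∎

The unitary case is the case $r=1$ of the next proposition.

## 5. Normal semigroups: polar form and a $C_0$-lift

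Multiplying $q(t)$ by $e^{-\omega t}$, we may assume $\|q(1)\|\le1$. For Theorem 3(3) we choose $\log\|q(1)\|<\omega<\lambda$ and replace $\lambda$ by $\lambda-\omega>0$.

**Proposition 8.** Let $q$ be measurable and normal, with $\|q(1)\|\le1$. There is a self-adjoint, possibly unbounded, operator $Y$ on $H$ such that, for every lift $0\le R\le1$ of $r=|q(1)|$,
$$[R,e^{itY}]\equiv0\quad(t\in\mathbb R),\qquad q(t)=\pi(e^{itY}R^t)\quad(t>0).$$

*Proof.* It suffices to treat one such $R$. Let $Q$ be a measurable lift. For $t>0$, let $V(t)$ be the partial isometry in the polar decomposition of $Q(t)$. It is the strong limit of $Q(t)(|Q(t)|+1/n)^{-1}$, so it is measurable. Put $V(0)=1$, $V(-t)=V(t)^*$ and $v=\pi V$. By (2.1) and normality,
$$v(t)r^t=q(t)=r^tv(t)\qquad(t>0).$$

Thus each $v(t)$ lies in the commutant $\mathcal C$ of $r$ in $\mathcal Q$. The set $\mathcal I=\{x\in\mathcal C:xr=0\}$ is a closed ideal of $\mathcal C$. For any $a>0$, the condition $xr=0$ is equivalent to $xr^a=0$. For $s,t>0$ we have
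$$v(t)^*v(t)r^{2t}=r^{2t}=v(t)v(t)^*r^{2t},\qquad v(s)v(t)r^{s+t}=v(s+t)r^{s+t}.$$
So $v$ is a unitary group modulo $\mathcal I$. That is,
$$V(t)R\equiv RV(t),\qquad V(s)V(t)R\equiv V(s+t)R\qquad(s,t\in\mathbb R).$$

Form $W$ as in Section 4, with $\kappa=1$. It is a contraction. From (4.1), (I), $\int\xi^2=1$ and $\int\xi^2\operatorname{sgn}=0$, we get
$$U_1(t)WR\equiv WRV(t),\qquad W^*WR\equiv R,\qquad W^*BWR\equiv0.$$

The bounded skew-adjoint operator $C=BWW^*-WW^*B$ therefore satisfies $(C-B)WR\equiv0$. The group $\tilde U(t)=e^{t(\partial+C)}$ is unitary, and
$$(\tilde U(t)-U_1(t))WR=\int_0^t\tilde U(t-s)(C-B)U_1(s)WR\,ds\equiv0.$$
Hence
$$\tilde U(t)WR\equiv WRV(t)\equiv WV(t)R.\tag{5.1}$$

We claim that there is a self-adjoint $Y$ on $H$ with
$$e^{itY}R\equiv V(t)R\qquad(t\in\mathbb R).\tag{5.2}$$
If $r$ is invertible, cancel $R$ in (5.1) and in $W^*WR\equiv R$, and apply Lemma 7.

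Otherwise, by (T1) there is an infinite-rank projection $e$ with $eR\equiv0$. Let $J_1:H\to H\oplus L$ be a unitary which is the identity on $(1-e)H$ and maps $eH$ onto $eH\oplus L$. Compose it with Halmos's unitary dilation of $W$:
$$J=\begin{pmatrix}W&(1-WW^*)^{1/2}\\(1-W^*W)^{1/2}&-W^*\end{pmatrix}J_1:\ H\to L\oplus H.$$
We have $J_1R\equiv\binom R0$ and $(1-W^*W)^{1/2}R\equiv0$, so $JR\equiv\binom{WR}0$. Define $e^{itY}=J^*(\tilde U(t)\oplus1)J$. Then (5.1) gives $e^{itY}R\equiv J^*JRV(t)$, which proves (5.2).

Taking adjoints in (5.2) at $-t$ gives $Re^{itY}\equiv RV(t)\equiv e^{itY}R$. Also, (5.2) implies $e^{itY}R^t\equiv V(t)R^t\equiv Q(t)$ for $t>0$. ∎

We record an elementary remark.

> **(D)** If a real diagonal operator has essential spectrum in $[0,1]$, then moving its $k$th entry to the nearest point of $[1/k,1]$ is a compact perturbation.

**Proof of Theorem 3(2).** Put $U(t)=e^{itY}$. By (T1) and (D), we may take $R$ injective. Replace $R$ by
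$$\tfrac12\int_{\mathbb R}e^{-|s|}U(s)RU(-s)\,ds.$$
This is still an injective positive contraction lifting $r$. It satisfies
$$e^{-|h|}R\le U(h)RU(-h)\le e^{|h|}R.\tag{5.3}$$
In particular $\|[U(h),R]\|=O(|h|)$, so $R$ preserves $D(Y)=\{x:\|U(h)x-x\|=O(|h|)\}$.

For $0<\varepsilon\le1$, put
$$R_\varepsilon=R+\varepsilon,\qquad S_\varepsilon(t)=\exp t(iY+\log R_\varepsilon).$$
Then $\|S_\varepsilon(t)\|\le(1+\varepsilon)^t$. The strong derivative of $R_\varepsilon^{-t}U(-t)S_\varepsilon(t)$ is $R_\varepsilon^{-t}[U(-t),\log R_\varepsilon]S_\varepsilon(t)$, which is compact. Hence
$$S_\varepsilon(t)\equiv U(t)R_\varepsilon^t.\tag{5.4}$$

We show that $S_\varepsilon(t)$ converges in norm as $\varepsilon\to0$. Inequality (5.3) also holds for $R_\varepsilon$. Operator monotonicity of $x^{2a}$ then gives
$$\|R_\varepsilon^{-a}U(h)R_\varepsilon^a\|\le e^{a|h|}\qquad(0\le a\le\tfrac12).$$
For such $a$, and $h=a/n$,
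$$R_\varepsilon^{-a}\big(U(h)R_\varepsilon^h\big)^n=\prod_{k=n}^{1}R_\varepsilon^{-kh}U(h)R_\varepsilon^{kh}.$$
The right side has norm at most $e^{a^2}\le2$. Trotter's formula, and the same argument for $-Y$, give
$$\|R_\varepsilon^{-a}S_\varepsilon(a)\|\le2,\qquad\|S_\varepsilon(a)R_\varepsilon^{-a}\|\le2.\tag{5.5}$$

By Duhamel's formula, $S_\varepsilon(t)$ is norm differentiable in $\varepsilon$, with
$$\partial_\varepsilon S_\varepsilon(t)=\int_0^tS_\varepsilon(t-s)R_\varepsilon^{-1}S_\varepsilon(s)\,ds.$$
Let $0<t\le1$. One of $s$ and $t-s$ is at least $a=t/2$, so (5.5) bounds the integrand by $4\varepsilon^{t/2-1}$. This bound is integrable in $\varepsilon$ at $0$.

Thus $S(t)=\lim_{\varepsilon\to0}S_\varepsilon(t)$ exists in norm for $t\le1$, and hence for all $t$. It is a contraction semigroup, and it lifts $q$ by (5.4).

Finally, let $x=Ry$ with $y\in D(Y)$. Since $\|R\log R_\varepsilon\|\le2$,
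$$\|S_\varepsilon(t)x-x\|\le2t\,(\|Yx\|+2\|y\|)\qquad(t\le1).$$
Such vectors $x$ are dense, so $S$ is a $C_0$-semigroup. ∎

## 6. A BDF theorem in a strip, and normal lifts

Let $0\le X\le1$, let $Y$ be self-adjoint, and suppose $[X,e^{itY}]\equiv0$ for all $t$. By Fourier inversion, (I) and density, $[X,g(Y)]\equiv0$ for all $g\in C_0(\mathbb R)$. So there is a \*-homomorphism
$$\tau:C_0([0,1]\times\mathbb R)\to\mathcal Q,\qquad\tau(f\otimes g)=\pi(f(X)g(Y)).$$
It is unchanged by compact perturbations of $X$ and $Y$.

**Theorem 9.** Suppose that every invertible element of the form $1+\tau(f)$, with $f\in C_0((0,1]\times\mathbb R)$, has index zero. Then there are self-adjoint $X''\equiv X$ and $Y''\equiv Y$ that are diagonal in a common basis.

*Proof.* We make $X$ a band matrix, a standard step for almost commuting operators (compare [BD, KS]). We then apply (T3) along two interlacing partitions of the line.

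*Step 1: band form.* By (T1), assume $Y=\operatorname{diag}(y_j)$. Choose a Schwartz function $\phi\ge0$ of integral one, with $\int\phi(t)e^{ity}dt=0$ for $|y|\ge1$. Put $X_t=e^{itY}Xe^{-itY}$ and $\bar X=\int\phi(t)X_t\,dt$. Then $\bar X\equiv X$ and $0\le\bar X\le1$.

The norm derivative of $e^{itY}\bar Xe^{-itY}$ at $0$ is $-\int\phi'(t)(X_t-X)\,dt$, which is compact. Replacing $X$ by $\bar X$, we may therefore assume that

* $X$ preserves $D(Y)$, and $[X,Y]$ extends to a compact operator;
* the matrix entry $X_{jk}$ vanishes when $|y_j-y_k|\ge1$.

*Step 2: one partition.* This step uses the index hypothesis and only the first of these two properties. Fix $c\in\mathbb R$, and put $I_n=[c+4n,c+4n+4)$ and $E_n=1_{I_n}(Y)$ for $n\in\mathbb Z$. We claim that there are simultaneously diagonal self-adjoint $X',Y'$ with
$$X'\equiv\sum_nE_nXE_n,\qquad Y'\equiv Y.\tag{6.1}$$

Let $A_n=E_n(X+iY)E_n$, a bounded operator on $E_nH$. Its self-commutator $2iE_n[X,Y]E_n$ is compact, and its norm tends to $0$ as $|n|\to\infty$.

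We check the index condition of (T3) when $E_nH$ is infinite-dimensional. The class $a_n$ of $A_n$ is normal, with spectrum in the rectangle $\Pi=[0,1]+i\overline{I_n}$. Let $\Sigma$ be the arc formed by the top, left and bottom sides of $\Pi$. Then
$$f(a_n)\oplus0=\tau(f)\qquad(f\in C_0(\Pi\setminus\Sigma)).$$
Indeed, this identity holds for $f=x^kg(y)$ with $g\in C_0(\operatorname{int}I_n)$, because $g(Y)=E_ng(Y)$ essentially commutes with $X$. The general case follows by approximation.

Let $\mu\notin\Sigma\cup\sigma(a_n)$. The function $z-\mu$ has a continuous logarithm on the arc $\Sigma$; extend it to $h\in C(\Pi)$. Then $(z-\mu)e^{-h}=1+f$ with $f\in C_0(\Pi\setminus\Sigma)$, so
$$\operatorname{ind}(a_n-\mu)=\operatorname{ind}(1+\tau(f))=0.$$
By local constancy of the index, the same holds for $\mu\in\Sigma\setminus\sigma(a_n)$.

Now (T3) and (T1) give diagonal operators $D_n\equiv A_n$ with $\|D_n-A_n\|\to0$. The operators $X'=\bigoplus\operatorname{Re}D_n$ and $Y'=\bigoplus\operatorname{Im}D_n$ satisfy (6.1).

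*Step 3: the second partition.* Apply Step 2 with $c=0$. Put
$$Z=X-\sum_nE_nXE_n,\qquad G_n=1_{[4n-1,4n+1]}(Y),\qquad F_n=1_{[4n-2,4n+2)}(Y').$$
By the band property, $Z=\sum_nG_nZG_n$.

Choose a real $g\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and write $g(y)=\int\check g(t)e^{ity}dt$. Define
$$M(t)=\sum_ne^{-4int}G_n,\qquad J=\int\check g(t)e^{itY'}M(t)\,dt.$$
Then $JG_n=g(Y'-4n)G_n$ has range in $F_nH$. The same integral with $Y$ in place of $Y'$ equals $\sum_nG_n$. Since $e^{itY'}\equiv e^{itY}$ and $\|M(t)\|\le1$, fact (I) gives $J\equiv\sum_nG_n$. Consequently
$$X\equiv X'+Z\equiv X'+JZJ^*=X'+\sum_n(JG_n)Z(JG_n)^*.$$

The right side commutes with every $F_n$. The map $S\mapsto\sum F_nSF_n$ preserves compactness, so $X\equiv\sum F_nXF_n$.

The pair $(X,Y')$ has compact commutator and the same homomorphism $\tau$. Apply Step 2 to it with $c=-2$. We obtain simultaneously diagonal operators $X''\equiv\sum F_nXF_n\equiv X$ and $Y''\equiv Y'\equiv Y$. ∎

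**Proof of Theorem 3(3).** Normalize so that $\|q(1)\|\le1$ and $\lambda>0$. Take $R,Y$ from Proposition 8, and let $\tau$ be the homomorphism of this pair. For $F\in L^1((0,\infty);C[0,1])$,
$$\pi\Big(\int e^{itY}F(t)(R)\,dt\Big)=\tau\Big((x,y)\mapsto\int e^{ity}F(t)(x)\,dt\Big).$$
This is clear for elementary tensors, and both sides are contractive in $F$. Taking $F(t)(x)=e^{-\lambda t}x^t$ gives
$$\rho(\lambda)=\tau(\psi),\qquad\psi(x,y)=\frac1{\lambda-\log x-iy},\quad\psi(0,y)=0.$$
In particular $\rho(\lambda)$ is normal. The function $\psi$ is injective and nowhere zero on $(0,1]\times\mathbb R$, so it generates $C_0((0,1]\times\mathbb R)$ as a C\*-algebra.

(c)⇒(b). By BDF, $\rho(\lambda)$ has a normal lift. Hence so does every element of $C^*(1,\rho(\lambda))$, and the hypothesis of Theorem 9 holds. By that theorem and (D), in some basis
$$R\equiv\operatorname{diag}(x_k),\qquad Y\equiv\operatorname{diag}(y_k),\qquad0<x_k\le1.$$
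Then $T(t)=\operatorname{diag}(x_k^te^{ity_k})$ is a $C_0$-semigroup, and $T(t)\equiv e^{itY}R^t$ for all $t>0$.

(b)⇒(a) is trivial.

(a)⇒(c). Let $e^{tA}$ be a normal $C_0$-lift, so that $A$ is normal. Since $\|q(1)\|\le1$, the spectral projection $p$ of $A$ for $\{\operatorname{Re}z>\lambda/2\}$ has finite rank. Compute $\rho(\lambda)$ from the lift $e^{tA}(1-p)$. The integral is a bounded function of $A$, so $\rho(\lambda)$ has a normal lift, and (c) follows. ∎

**Proof of Corollary 4.** For large $\lambda$ we have $\rho(\lambda)=\pi(G)$, where $G=(\lambda-A)^{-1}$. For $\mu\ne0$ and $z=\lambda-1/\mu$,
$$G-\mu=\mu(A-z)G.$$
As $G$ is a bijection of $H$ onto $D(A)$, the operators $G-\mu$ and $A-z$ are Fredholm together and have the same index. The remaining values cause no obstruction: $A-\lambda$ is invertible, and $G$ is injective with dense range. Apply Theorem 3(3). ∎

## 7. Proof of Theorem 5

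### Part 1: an index that no single time detects

Let $S$ be the unilateral shift. Let $N$ be diagonal, with eigenvalues of infinite multiplicity that form a dense subset of $\{z:|\operatorname{Re}z|\le1,\ |z|\ge1\}$. Put $A=S\oplus N$ and $q(t)=\pi(e^{tA})$.

For $t>0$, the operator $e^{tA}$ is invertible and essentially normal. Its essential spectrum is the full annulus $e^{-t}\le|w|\le e^t$. So its index vanishes on both complementary components, and $q(t)$ has a normal lift by BDF. But $A$ is Fredholm of index $-1$, so Corollary 4 excludes a normal $C_0$-lift.

### Part 2: rank two

Let $\Lambda=\mathbb Q+\sqrt2\,\mathbb Q$ be discrete, and write $C^*(\Lambda)=C(\Delta)$, with canonical unitaries $u_t$. This algebra is the inductive limit of copies of $C(\mathbb T^2)$ under the $n$th power maps, $n=2,3,\dots$. These maps multiply the Bott class by $n^2$, so $K^0(\Delta)\cong\mathbb Z\oplus\mathbb Q$.

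Since $\operatorname{Ext}^1_{\mathbb Z}(\mathbb Q,\mathbb Z)\ne0$, (T2) gives a unital embedding $\tau:C^*(\Lambda)\to\mathcal Q$ that does not lift. Let $p:\mathbb R\to\Lambda$ be a $\mathbb Q$-linear projection, and put $q(t)=\tau(u_{p(t)})$. Each $q(t)$ is a unitary with roots of all orders. So it has index zero and has a unitary lift.

Suppose a semigroup $T$ of normal operators lifts $q$ on $\Lambda_+$. The $T(t)$ commute and have the same finite-dimensional kernel. Their polar parts, extended by the identity on that kernel, form a unitary semigroup which still lifts $q$. It extends to a unitary representation of $\Lambda$ and so lifts $\tau$, a contradiction.

### Part 3: isometries

We construct a subspace that is essentially invariant under right translations, but whose translates cannot be compactly perturbed to a chain.

**The blocks.** Fix $\eta=1/400$. For $m\ge1$ and $1\le k\le m$, put
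$$\ell=4^{-m},\qquad d_k=2^k\ell,\qquad b_k=\frac1{2\ell}1_{[d_k-\ell,\,d_k+\ell]},\qquad h=\frac\eta{\sqrt m}\sum_{k=1}^mb_k.$$
The $b_k$ have integral one and essentially disjoint supports. On $L^2(\mathbb R)$, let $p_t$ be multiplication by $1_{(t,\infty)}$, and define
$$(\Gamma_tx)(s)=1_{\{s<t\}}\int_t^\infty\frac{t-s}{v-s}\,h(v-s)\,x(v)\,dv.$$
Each $\Gamma_t=p_t^\perp\Gamma_tp_t$ is Hilbert–Schmidt, and is the conjugate of $\Gamma_0$ by right translation by $t$. We claim that
$$\|\Gamma_t\|\le4\eta,\qquad\|p_0^\perp(\Gamma_t-\Gamma_0)p_t\|\le6\eta/\sqrt m\quad(t>0).\tag{7.1}$$

Put $w_k(u)=2u/d_k$ for $0<u\le3d_k/2$, and $w_k(u)=0$ otherwise. Summing geometric series gives $\sum_kw_k\le6$ and $\sum_kw_k^2\le12$. Also $(u/z)b_k(z)\le w_k(u)b_k(z)$ for $0<u<z$. By Cauchy–Schwarz,
$$|\Gamma_0x(s)|^2\le\frac{12\eta^2}m\sum_k\Big(\int b_k(v-s)|x(v)|\,dv\Big)^2.$$
Young's inequality now gives the first bound. The second operator in (7.1) has kernel $t\,h(v-s)/(v-s)$ on $\{s<0,\ v>t\}$. This kernel is at most $\eta m^{-1/2}\sum_kw_k(t)b_k(v-s)$, which gives the second bound.

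**The semigroup.** On $L_m=L^2(\mathbb R)\oplus L^2(\mathbb R)$, put $\mathbf p_t=p_t\oplus p_t$ and $\mathbf\Gamma_t(x,y)=(0,\Gamma_tx)$. Let $P_t^m$ be the projection onto
$$\operatorname{ran}\big((1+\mathbf\Gamma_t)\mathbf p_t\big)=\{(x,y+\Gamma_tx):x,y\in p_tL^2\}.$$
This subspace is the graph of $\mathbf\Gamma_t$ over the range of $\mathbf p_t$, so $\|P_t^m-\mathbf p_t\|\le4\eta$.

On $L=\bigoplus_mL_m$, let $P_t=\bigoplus_mP_t^m$ and let $U(t)$ be right translation. Then $P_t=U(t)P_0U(-t)$.

For $t>0$, a vector $(x,y+\Gamma_tx)$ in the range of $P_t^m$ differs from a vector in the range of $P_0^m$ by $(0,p_0^\perp(\Gamma_t-\Gamma_0)p_tx)$. So $(1-P_0^m)P_t^m$ is compact, of norm at most $6\eta/\sqrt m$. Hence $(1-P_0)U(t)P_0$ is compact.

It follows that the strongly continuous contractions $Q(t)=P_0U(t)|_H$ on $H=P_0L$ define a semigroup $q=\pi Q$ of isometries.

**A lift would give a chain.** Suppose a semigroup $T$ lifts $q$. Let $N_t$ be the projection of $L$ onto $\overline{T(t)H}$. These projections decrease with $t$, so they depend measurably on $t$. Since $T(t)^*T(t)\equiv1$, polar decomposition gives
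$$N_t\equiv T(t)T(t)^*P_0\equiv P_t.$$

Let $\iota=\iota_m:L_m\to L$ be the inclusion, and put
$$G_m=\{t\in(0,1):\|(N_t-P_t)\iota_m\|\le\eta^2\}.$$
By compactness, each $t\in(0,1)$ lies in $G_m$ for all large $m$. So the measure $|G_m|$ tends to $1$. For $t\in G_m$,
$$\|N_t^\perp\iota-\iota\mathbf p_t^\perp\|\le5\eta,\qquad\|N_t^\perp\iota(1+\mathbf\Gamma_t)\mathbf p_t\|\le2\eta^2.\tag{7.2}$$
In particular $\|N_t^\perp\iota\mathbf p_t\|\le5\eta$.

Apply (T5) to the chain $\{N_t\oplus\mathbf p_t:t\in G_m\}$ and the operator $\left(\begin{smallmatrix}0&\iota\\0&0\end{smallmatrix}\right)$, and take the upper right corner. We obtain $Z:L_m\to L$ with
$$\|Z\|\le5\eta,\qquad N_t^\perp(\iota+Z)\mathbf p_t=0\quad(t\in G_m).$$
The second bound in (7.2) now gives $\|N_t^\perp(Z-\iota\mathbf\Gamma_t)\mathbf p_t\|\le2\eta^2$. Multiply on the left by $\iota^*$ and use the first bound:
$$\|\mathbf p_t^\perp(\iota^*Z-\mathbf\Gamma_t)\mathbf p_t\|\le2\eta^2+5\eta\cdot9\eta=47\eta^2.$$
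Thus the lower left entry $Z_0$ of $\iota^*Z$ satisfies
$$\|Z_0\|\le5\eta,\qquad\|p_t^\perp Z_0p_t-\Gamma_t\|\le47\eta^2\quad(t\in G_m).\tag{7.3}$$

**Counting by rows and by columns.** Let $e_t=\ell^{-1/2}1_{[t-\ell,t]}$, and define the unit vectors
$$f_t=\frac1{\sqrt m}\sum_ke_{t+d_k},\qquad g_t=\frac1{\sqrt m}\sum_ke_{t+\ell-d_k}.$$
The vectors $f_t,e_{t+\ell}$ lie in the range of $p_t$, and $e_t,g_t$ lie in its kernel.

In the integrals defining $\langle\Gamma_te_{t+d_k},e_t\rangle$ and $\langle\Gamma_te_{t+\ell},e_{t+\ell-d_k}\rangle$, we have $h(v-s)=\eta/(2\ell\sqrt m)$ almost everywhere. The ratio $(t-s)/(v-s)$ is at most $2^{1-k}$ in the first integral, and at least $1/2$ in the second. Therefore
$$\langle\Gamma_tf_t,e_t\rangle\le\eta/m,\qquad\langle\Gamma_te_{t+\ell},g_t\rangle\ge\eta/4.$$

Put $\alpha(t)=\operatorname{Re}\langle Z_0f_t,e_t\rangle$ and $\beta(t)=\operatorname{Re}\langle Z_0e_{t+\ell},g_t\rangle$. By (7.3),
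$$\int_0^1(\beta-\alpha)\ge|G_m|\Big(\frac\eta4-\frac\eta m-94\eta^2\Big)-10\eta(1-|G_m|).$$
As $m\to\infty$, the right side tends to $\eta/4-94\eta^2>0$.

On the other hand, put $a_k(t)=\operatorname{Re}\langle Z_0e_{t+d_k},e_t\rangle$, so that $|a_k|\le5\eta$. Then
$$\alpha(t)=\frac1{\sqrt m}\sum_ka_k(t),\qquad\beta(t)=\frac1{\sqrt m}\sum_ka_k(t+\ell-d_k).$$
The two integrals differ only by boundary terms, so
$$\Big|\int_0^1(\beta-\alpha)\Big|\le10\eta\sum_kd_k\le20\eta\,2^{-m}\to0.$$
This contradiction shows that $q$ has no semigroup lift. ∎

## References

* [Ar] W. Arveson, *Interpolation problems in nest algebras*, J. Funct. Anal. 20 (1975), 208–233.
* [BD] I. D. Berg, K. R. Davidson, *Almost commuting matrices and a quantitative version of the Brown–Douglas–Fillmore theorem*, Acta Math. 166 (1991), 121–161.
* [Br] L. G. Brown, *The universal coefficient theorem for Ext and quasidiagonality*, in Operator Algebras and Group Representations I, Pitman, 1984, 60–64.
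* [BDF] L. G. Brown, R. G. Douglas, P. A. Fillmore, *Unitary equivalence modulo the compact operators and extensions of C\*-algebras*, Lecture Notes in Math. 345 (1973), 58–128; *Extensions of C\*-algebras and K-homology*, Ann. of Math. 105 (1977), 265–324.
* [Da] K. R. Davidson, *C\*-Algebras by Example*, AMS, 1996.
* [EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
* [HR] N. Higson, J. Roe, *Analytic K-Homology*, Oxford University Press, 2000.
* [KS] I. Kachkovskiy, Y. Safarov, *Distance to normal elements in C\*-algebras of real rank zero*, J. Amer. Math. Soc. 29 (2016), 61–80; arXiv:1403.2021.
* [Ka] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
* [K1] T. Kochanek, *Compact perturbations of operator semigroups*, arXiv:2203.05635.
* [K2] T. Kochanek, *Automatic continuity of operator semigroups in the Calkin algebra*, arXiv:2403.17956.
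* [Li] H. Lin, *Almost commuting selfadjoint matrices and applications*, Fields Inst. Commun. 13 (1997), 193–233.
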